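\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QED}{\hfill$\square$}
\newcommand{\ee}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vm}{{\bf m}}
\newcommand{\ve}{{\bf e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large \bf Analytic continuation of the energy levels of the elliptic Calogero-Sutherland model}
\end{center}
\begin{center}
Claude\\
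Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The eigenvalues of the $N$-body elliptic Calogero-Sutherland model are studied as functions of the complex nome $q$, at a fixed coupling $\lambda>1$, $\lambda\neq 2$, and for any $N\geq 3$. The main result is that, apart from finitely many levels, two levels are analytic continuations of each other if and only if they have the same total momentum and both or neither are invariant under reflection. At strong coupling there are no exceptions, and the whole spectrum consists of the branches of $N+1$ or $N+2$ analytic functions. It follows that the perturbation series of the non-exceptional levels diverge before $q=1$, and that these levels have no closed expression in theta functions.

\medskip

\noindent MSC-class: 81Q05, 81R12, 34M35
\end{abstract}

\section{Introduction}
\label{sec1}
Komori and Takemura proved in \cite{KT} that the eigenvalues of the elliptic Calogero-Sutherland (eCS) Hamiltonian
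\begin{equation}
H:=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+2\gamma\sum_{j<l}V(x_j-x_l),\qquad \gamma:=\lambda(\lambda-1),
\end{equation}
with
\begin{equation}
V(r)=V(r|\beta):=\sum_{m\in\Z}\frac1{4\sin^2[(r+\ii\beta m)/2]},
\end{equation}
are convergent power series in $q:=\ee{-\beta/2}$ when $q$ is small. Kernel functions make these expansions explicit. Langmann's source identity \cite{L1} contains the kernel function from which he obtained them to all orders \cite{L2}, and it also gives closed formulas for some eigenvalues of deformed models at special couplings. One would like to know whether the power series converge in the whole physical range $0\leq q<1$, and whether the eigenvalues of $H$ itself have closed formulas. Both questions concern the continuation of the spectrum to complex $q$.

In this paper we determine which levels are connected by analytic continuation in the disc $|q|<1$. There are two evident obstructions, total momentum and reflection symmetry. We show that there are no others, up to finitely many levels for each $\lambda>1$, $\lambda\neq2$, and without exception for large $\lambda$. Both questions above then have negative answers for all non-exceptional levels.

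Bender and Wu discovered that the levels of the quartic oscillator are connected in this way \cite{BW}. A proof is due to Eremenko and Gabrielov \cite{EG}; see \cite{MSW} for the Mathieu equation. The closest earlier work is Takemura's study of the case $N=2$, the Lam\'e operator \cite{T}. For $\lambda=2$ he located branch points numerically, found a radius of convergence of about $0.74$ for the ground state, and conjectured that all levels of the same parity are connected. Our results are a many-body version of this conjecture. We know of no earlier result of this kind for $N\geq3$. By contrast, Le Floch proved that the related instanton partition function converges in the whole unit disc for generic parameters \cite{LF}. The eCS model corresponds to the Nekrasov-Shatashvili limit \cite{NS}, which his theorem excludes.

The proof works near $q=1$, where the system is dilute and is described by a corrected form of Sutherland's asymptotic Bethe ansatz \cite{Su,NS}. We give the length of the system a large imaginary part. A level then follows a curve on which certain Floquet multipliers are constant. Near resonances these curves have explicit algebraic limits, and their branch points let us change the quantum numbers in a controlled way.

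Section~\ref{sec2} states the results and Section~\ref{sec3} draws consequences. The proofs are in Section~\ref{sec4}, and an appendix collects what we need about real $q$.

\section{Results}
\label{sec2}
Throughout, $N\geq3$ and $\lambda>1$. The conserved quantities are the coefficients of
\begin{equation}
\label{Q}
Q(u):=\sum_M\ \prod_{\{j,l\}\in M}\bigl(-\gamma V(x_j-x_l)\bigr)\prod_{k\notin M}\Bigl(u+\ii\frac{\partial}{\partial x_k}\Bigr)=\sum_{m=0}^N(-1)^mQ_mu^{N-m}.
\end{equation}
Here $M$ runs over all sets of disjoint pairs in $\{1,\dots,N\}$, and $k$ runs over the unpaired indices. The $Q_m$ commute \cite{OS}, and $H=Q_1^2-2Q_2$. Adding a constant $c$ to $V$ replaces $Q(u)$ by $\exp(-\gamma c\,\partial_u^2/2)Q(u)$.

A {\em level} is an integer vector $\vn$ with $n_1\geq\dots\geq n_N$, taken modulo $(1,\dots,1)$. Its {\em momentum} is $|\vn|:=\sum_jn_j$ modulo $N$. We put $j^*:=N+1-j$ and call $\vn$ {\em symmetric} if $n_j+n_{j^*}$ does not depend on $j$.

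We remove the center-of-mass motion, so that $Q_1=0$. The eigenfunctions for $q=0$ are then
\begin{equation}
\label{psi}
\psi=\ee{-\ii|\vn|(x_1+\dots+x_N)/N}\prod_{j<l}\bigl|\sin\tfrac12(x_j-x_l)\bigr|^\lambda\,f(\ee{\ii x_1},\dots,\ee{\ii x_N})
\end{equation}
with $f$ the Jack polynomial labeled by $\vn$. For small $q$ the eigenvalue of $Q(u)$ is a polynomial $\Pi_\vn(u;q)$, holomorphic in $q^2$ (Lemma~\ref{lemA}). Its roots at $q=0$ are
\begin{equation}
\label{k}
n_j-|\vn|/N+\lambda\bigl(\tfrac12(N+1)-j\bigr),\qquad j=1,\dots,N.
\end{equation}
The energy $E_\vn(q)$ is the sum of the squares of the roots.

We say that $\vn$ and $\vm$ are {\em connected} if the germ $\Pi_\vm$ is obtained from the germ $\Pi_\vn$ by analytic continuation along a closed path in $|q|<1$. The same path then takes $E_\vn$ to $E_\vm$.

\begin{theorem}
\label{thm1}
Let $N\geq3$, $\lambda>1$ and $\lambda\neq2$. There is a finite set $F$ of levels such that two levels outside $F$ are connected if and only if they have the same momentum and both or neither are symmetric.
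\end{theorem}

(Proof in Sections~\ref{sec4.1}--\ref{sec4.5}.)

\begin{theorem}
\label{thm2}
For each $N\geq 3$ there is a $\lambda_N$ such that $F$ can be taken to be empty for all $\lambda\geq\lambda_N$.
\end{theorem}

(Proof in Section~\ref{sec4.6}.)

\begin{remark}
We expect that $F$ can be taken to be empty for all $\lambda>1$, including $\lambda=2$, but we do not prove this. Our arguments give no explicit bound on $F$ or $\lambda_N$.
\end{remark}

\section{Applications}
\label{sec3}
Each class in Theorem~\ref{thm1} contains levels of arbitrarily large energy $E_\vm(0)$. So $E_\vn$ has infinitely many different branches when $\vn\notin F$. This gives the following two statements, under the assumptions of Theorem~\ref{thm1}.

\begin{cor}
\label{cor1}
For $\vn\notin F$, the Taylor series of $E_\vn(q)$ has radius of convergence strictly less than $1$.
\end{cor}

The function $E_\vn$ is analytic along the whole interval $0\leq q<1$, so the divergence is caused by singularities off this interval.

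\begin{cor}
\label{cor2}
For $\vn\notin F$, the energy $E_\vn$ is not algebraic over the field of meromorphic functions on the half plane $\re\beta>0$.
\end{cor}

In particular, $E_\vn$ is not an algebraic expression in $\beta$, powers of $q$, theta constants and their derivatives. The eigenvalues of the deformed models in \cite{L1} are such expressions.

Non-symmetric levels occur with every momentum. Symmetric levels have momentum $0$ or, if $N$ is even, $N/2$. Theorem~\ref{thm2} therefore gives a complete count.

\begin{cor}
For $\lambda\geq\lambda_N$ the levels form exactly $N+1$ connected classes if $N$ is odd, and $N+2$ if $N$ is even. Corollaries~\ref{cor1} and \ref{cor2} hold for every level. The branches of the ground state energy include the energies of all symmetric levels of momentum $0$.
\end{cor}

\section{Proofs}
\label{sec4}

\subsection{Reduction to one variable}
\label{sec4.1}
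We let the particles $2,\dots,N$ coalesce. Let $\bar x$ be their mean position, and put $x:=x_1-\bar x$, $y_j:=x_j-\bar x$ for $j\geq2$, and $\Delta:=\prod_{2\leq j<l}(y_j-y_l)$. In the next lemma $V$ is replaced by the Weierstrass function $\wp$ of any lattice, with invariants $g_2,g_3$.

\begin{lemma}
\label{lem1}
There is a monic differential operator of order $N$ in $x$ with the following properties. Its coefficient of $\partial_x^{N-l}$ is a polynomial in $\wp(x),\wp'(x),g_2,g_3,c_2,\dots,c_N$, homogeneous of weight $l$ for the weights $2,3,4,6,2,\dots,N$. It is rational in $\lambda$ and regular for $\lambda>0$. Suppose $\psi\neq0$ is translation invariant, $Q_m\psi=c_m\psi$, and $\Delta^{-\lambda}\psi$ is analytic and symmetric in $y$ near $y=0$. Then $\chi(x):=\Delta^{-\lambda}\psi|_{y=0}$ is a non-zero solution of this operator.
\end{lemma}

\noindent{\em Proof.} Conjugate all operators by $\Delta^\lambda$. Then $H$ preserves analytic symmetric functions of $y$, and so does $Q_m$. Indeed, suppose that the largest pole order of $Q_mf$ along $y_j=y_l$, over all such $f$, is $\mu>0$. Then $HQ_mf$ has a pole of order $\mu+2$ for some $f$, unless $2\lambda=\mu+1$. This contradicts $HQ_mf=Q_mHf$. The excluded values of $\lambda$ follow by continuity.

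Let $B:=\C[g_2,g_3,\wp(x),\wp'(x)]$. Let $\cM$ be the $B$-module spanned by the maps $\partial_x^l\omega$, where $\omega$ is a linear functional on the symmetric Taylor coefficients in $y$ of some degree $d$. Filter $\cM$ by $l+d$. The Dunkl pairing is non-degenerate for $\lambda>0$ \cite{DX}. Hence each $\omega$ is, in a unique way, a symmetric polynomial in the Dunkl operators of the variables $y$, followed by the evaluation $\omega_0$ at $y=0$. This identifies
\[
{\rm gr}\,\cM\cong B\otimes\C[k_1,\dots,k_N]^{S_{N-1}}/(k_1+\dots+k_N),
\]
where $k_1$ stands for $-\ii\partial_x$.

Composition on the right with $Q_m$ raises the filtration by at most $m$. Only the derivatives and the terms $(y_j-y_l)^{-2}$ of the potentials contribute to the leading part. These give the rational Calogero operators, which are the elementary symmetric functions of the Dunkl operators. So $Q_m$ acts on ${\rm gr}\,\cM$ as the $m$-th elementary symmetric function of $k_1,\dots,k_N$.

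Consequently $\cM$ is free over $B[Q_2,\dots,Q_N]$, with basis $\partial_x^l\omega_0$, $0\leq l<N$. Expanding $\partial_x^N\omega_0$ in this basis gives the operator. Expanding the other functionals shows that $\chi$ determines $\psi$. The expansion is unique, so it is homogeneous and rational in $\lambda$. \QED

\medskip

We now interchange the roles of the two periods. Put
\[
L:=4\pi^2/\beta,\quad \xi:=2\pi x/\beta,\quad z:=\ee{-\xi},\quad p:=\ee{-L},\quad D:=z\partial_z .
\]
The periods in $\xi$ are $L$ and $2\pi\ii$, and $L$ ranges over the right half plane. The function
\begin{equation}
\label{Vt}
\tilde V(x):=\Bigl(\frac{2\pi\ii}\beta\Bigr)^2V(\ii\xi|L)=\sum_{m\in\Z}\frac{(\pi/\beta)^2}{\sinh^2[\pi(x+2\pi m)/\beta]}
\end{equation}
differs from $V(x|\beta)$ by a constant.

Let $P$ be the eigenvalue of \eqref{Q} formed with $V(\cdot|L)$ in the variables $\ii\xi_j$. It determines $\Pi_\vn$, and conversely, by formulas holomorphic in $L$. It is monic and its roots $k_1,\dots,k_N$ sum to zero. We often identify $P$ with the multiset of its roots.

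In these variables Lemma~\ref{lem1} gives an operator $\cL=D^N+O(D^{N-2})$, polynomial in $P$ and holomorphic in $p$. For $p=0$,
\begin{equation}
\label{L0}
\cL=(1-z)^{-\lambda}\bigl[P(D)-zP(D+1-\lambda)\bigr](1-z)^{\lambda-1}.
\end{equation}
To see this, recall that the operator on the right annihilates $\chi$ when $f$ in \eqref{psi} is a Jack polynomial. This is the ${}_NF_{N-1}$ equation for $f(z,1,\dots,1)$ from \cite{KMS}. The vectors \eqref{k} are Zariski dense, so for generic $P$ the difference of the two sides annihilates the series solution $z^{k_N}(1+O(z))$. By symmetry it annihilates all $N$ such series. Its order is less than $N$, so it vanishes.

By homogeneity, $\xi=0$ is a regular singular point whose exponents do not depend on $P$ and $p$. By \eqref{L0} they are $1-\lambda,\dots,N-1-\lambda$ and $(N-1)\lambda$, and the last is the largest. Let
\[
v=\xi^{(N-1)\lambda}(1+\cdots),\qquad v'=(L-\xi)^{(N-1)\lambda}(1+\cdots)
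\]
be the corresponding Frobenius solutions at $\xi=0$ and $\xi=L$. Both are holomorphic in the strip $0<\re\xi<\re L$. We define the analytic set
\begin{equation}
\cS:=\{(P,L):\ \re L>0,\ v=\zeta v'\text{ for some }\zeta\in\C\}.
\end{equation}
By \eqref{psi} and Lemma~\ref{lemA}, each level $\vn$ gives a piece of curve in $\cS$ on which
\begin{equation}
\label{zeta}
\zeta=\ee{-2\pi\ii|\vn|/N}.
\end{equation}
Let $\cK_\vn$ be an irreducible component of $\cS$ containing this piece. If $\cK_\vn=\cK_\vm$ and this component is a curve, then $\vn$ and $\vm$ are connected.

Equation \eqref{zeta} is preserved by analytic continuation. So is the identity $\Pi_\vn(-u;q)=(-1)^N\Pi_\vn(u;q)$, which holds exactly for the symmetric levels, by the reflection $x_j\to-x_j$. This proves the ``only if'' part of Theorem~\ref{thm1}, for all levels.

\subsection{Sum rules and transport}
\label{sec4.2}
Let $|p|<\ee{-2}$. We represent solutions of $\cL$ by their Cauchy data at $\xi=1$ or at $\xi=L-1$, using the first for $v$ and the second for $v'$. Let $X$ and $X'$ be the monodromy under $\xi\to\xi-2\pi\ii$ in these two representations, and let $T$ be the transport from the first to the second. Then $X,X',v,v'$ are holomorphic in $(P,p)$, also at $p=0$, and
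\[
\det X=1,\qquad TX=X'T,\qquad T(L+2\pi\ii)=T(L)X^{-1}.
\]
The set $\cS$ is given by $Tv=\zeta v'$.

Let $\Phi(P,p)$ be the multiset of eigenvalues of $X$, so that $\Phi(P,0)=\{\ee{2\pi\ii k_j}\}$. Let $\cU$ be the open set of $(P,p)$ where $v$ is cyclic for $X$, $v'$ is cyclic for $X'$, and $P$ is isolated in its fiber of $\Phi(\cdot,p)$. Let $\Omega$ be the set of $P$ with no two roots differing by an element of $\lambda+\Z_{\geq0}$.

At a given point of $\cU$ we group equal eigenvalues of $X$ into {\em classes} $C$, of size $|C|$. For $p=0$ these correspond to the roots that agree modulo $\Z$. Near the point, the spectral subspace of $C$ has the basis $X^mv_C$, $0\leq m<|C|$, where $v_C$ is the component of $v$. The same holds for $X'$ and $v'$. Let $D_C$ be the determinant of $T$ in these bases. On $\cS$ we have $D_C=\zeta^{|C|}$.

\begin{lemma}
\label{lem2}
We have $\Omega\times\{0\}\subset\cU$. Near each point of $\cU$ there are holomorphic functions $\kappa_C,b_C$ of $(P,p)$ with
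\begin{equation}
\det X|_C=\ee{2\pi\ii|C|\kappa_C},\qquad D_C=\ee{-|C|(L\kappa_C+b_C)}.
\end{equation}
For $p=0$, $\kappa_C$ is the mean of the roots of $P$ in $C$.
\end{lemma}

\noindent{\em Proof.} For $p=0$, equation \eqref{L0} and N{\o}rlund's formula \cite{No} show that $v$ is a non-zero multiple of
\begin{equation}
\label{G}
(1-z)^{1-\lambda}\sum{\rm Res}_s\ z^s\prod_{l=1}^N\frac{\Gamma(k_l-s)}{\Gamma(k_l-s+\lambda)} .
\end{equation}
If $P\in\Omega$, the denominators cancel no pole at a root of $P$. At the rightmost root of a class the pole has order $|C|$. Thus $v_C$ contains $(\log z)^{|C|-1}$, and $v$ is cyclic. The same holds for $v'$ by reflection.

Choose $\kappa_C$ to satisfy the first formula. Then $D_C\ee{L|C|\kappa_C}$ is $2\pi\ii$-periodic in $L$, so it is a non-vanishing function of $(P,p)$ for $p\neq0$. As $p\to0$, this function and its inverse grow at most like a power of $1/|p|$, by Gronwall's inequality. It is therefore an integer power of $p$ times a unit, and we absorb the power into $\kappa_C$.

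Finally, for large real $L$ the coefficients of $\cL$ are close to those of $P(D)$ away from the edges of the strip. Hence $\log D_C=-L(\sum_{j\in C}k_j+o(1))$, which identifies $\kappa_C(P,0)$. \QED

\medskip

We obtain a sum rule. Along any path in $\cS$ that stays in one such neighborhood,
\begin{equation}
\label{sum}
L(\kappa_C-\kappa_{C'})+b_C-b_{C'}\quad\text{and}\quad\sum_C|C|\kappa_C\quad\text{are constant}.
\end{equation}

\begin{lemma}
\label{lem3}
Let $(P_n(t),L_n(t))$, $0\leq t\leq t_n\leq1$, be paths in $\cS$ along which $(P_n,\ee{-L_n})$ stays in a compact subset of $\cU$. All limits below are uniform in $t$ as $n\to\infty$.
\begin{itemize}
\item[(a)] Suppose $L_n/(2\pi\ii h_n)\to1$ with $h_n\to\infty$, and $\ee{-L_n(t)}\to p(t)$. Then the oscillation of $\Phi$ along the $n$-th path tends to $0$.
\item[(b)] Suppose $\re L_n\to\infty$ and $L_n(t)/r_n\to w(t)$ with $r_n>0$. Suppose $\re w>0$, except that $w$ may equal $\ii$ at an endpoint. Then the oscillation of the multiset $\{wk_j\}$ tends to $0$. Where $\re w>0$, its limit points are purely imaginary.
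\end{itemize}
\end{lemma}

\noindent{\em Proof.} (a) Pass to a subsequence for which the graphs of $P_n$ converge to a compact set $\Gamma$. Among the values of $\Phi$ on $\Gamma$, choose a value $\Phi_0$ with the largest number of classes. Values on $\Gamma$ near $\Phi_0$ cannot have more classes, so they are determined by the numbers $\det X|_C$.

The set $\Gamma_0:=\Gamma\cap\{\Phi=\Phi_0\}$ is compact and has finite fibers over $t$. A part of the $n$-th path that stays in a small neighborhood of $\Gamma_0$ therefore splits into a bounded number of pieces, on each of which \eqref{sum} holds. So $\det X|_C$ changes by $o(1)$ along this part. If the path went from near $\Gamma_0$ to the boundary of the neighborhood, the exit points would accumulate at a point of $\Gamma\setminus\Gamma_0$ with $\Phi=\Phi_0$. This is absurd, so $\Gamma=\Gamma_0$.

(b) We first prove the last claim. Let $P$ be a limit point with $\re w>0$, and suppose that the numbers $\re(wk_j)$ are not all equal. Consider the segment from $0$ to $L_n$. At distance more than $\tau$ from both ends, the coefficients of $\cL$ differ from those of $P(D)$ by $O(\ee{-c\tau})+o(1)$, with $c>0$. For large $\tau$ a narrow cone around the fastest growing solutions of $P(D)$ is therefore invariant along this part of the segment.

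By \eqref{G}, every root of $P$ occurs as an exponent in $v$, so $v$ enters this cone. Similarly $v'$, followed backwards, lies in a narrow cone around the slowest growing solutions. This contradicts $v=\zeta v'$ at the midpoint. Since $\sum_jk_j=0$, all $wk_j$ are imaginary.

In particular, when $\re w>0$, roots that agree modulo $\Z$ are equal. The proof of (a) then applies to $\{wk_j\}$, with $w\kappa_C$ in place of $\det X|_C$. This gives the assertion outside any fixed neighborhood of an endpoint with $w=\ii$, and hence outside sufficiently slowly shrinking neighborhoods. Inside these, (a) applies with $p=0$. \QED

\medskip

Now let $(\cK_n)$ be a sequence of irreducible components of $\cS$ of positive dimension. We say that it {\em reaches} a vector $x\in\R^N$ with $\sum_jx_j=0$ if there are points $(P_n,L_n)\in\cK_n$ with $L_n$ real, $L_n\to\infty$, and roots tending to $\ii x$.

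In that case $\cK_n$ is a curve for large $n$. Indeed, Lemma~\ref{lem3}(b) with constant $L_n$ shows that the connected component of $P_n$ in the fiber over $L_n$ is a compact analytic set, hence a point. The projection to $L$ is then open, and a path in $L$ can be lifted to $\cK_n$ as long as $P$ stays bounded. Lemma~\ref{lem3} provides this bound for all paths used below.

The set $\cR$ of vectors reached by a given sequence is closed, by a diagonal argument. It is invariant under positive scaling, by Lemma~\ref{lem3}(b).

We call a path in $\cU$ from $(\eps,0)$ to $(\eps',0)$, with $\eps,\eps'$ real, a {\em Floquet path} if $\Phi$ is constant on it and $\Phi(\cdot,p)$ is locally biholomorphic at each point except possibly the last. We also require that $p$ is non-zero and has bounded argument between the endpoints.

\begin{lemma}
\label{lem4}
If $\eps\in\cR$ and there is a Floquet path from $\eps$ to $\eps'$, then $\eps'\in\cR$.
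\end{lemma}

\noindent{\em Proof.} Let $h_n$ be the integer part of $L_n/2\pi$. Consider the path $L=2\pi\ii h_n-\log p(t)$, cut off at both ends where $\re L=\sqrt{h_n}$. Join $L_n$ to its starting point by an arc. By Lemma~\ref{lem3}(b) we arrive with roots tending to $\eps$. By Lemma~\ref{lem3}(a), and since $\Phi(\cdot,p)$ is locally injective, the lift follows the Floquet path. As $\eps'$ is isolated in its fiber, the lift ends with roots tending to $\eps'$. A second arc leads back to $L_n$, with roots tending to $\ii\eps'$. \QED

\subsection{Resonances}
\label{sec4.3}
We construct Floquet paths near real vectors $\eps\in\Omega$ of three types. In each type, every class other than those listed consists of one value, of any multiplicity.
\begin{itemize}
\item[(A)] One class has the values $s_0,s_0+1$, with multiplicities $m_0,m_1$.
\item[(B)] $\eps=-\eps$ as a multiset, and one class has the values $-1,0,1$, with multiplicities $1,m,1$.
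\item[(C)] $\eps=-\eps$ has distinct entries, and there are two classes $\{s_0,s_0+1\}$ and $\{-s_0-1,-s_0\}$.
\end{itemize}
For small real $\delta\neq0$ we consider the curve on which $\Phi=\Phi((1+\delta)\eps,0)$.

Write $s=(1+\delta)s_0+\delta u$, with $s_0=0$ in type (B). Let $P_a(u)$ be the monic polynomial whose roots $u$ correspond to the roots $s+a$ of $P$ near $s_0+a$. Let $A(u)$ be the monic polynomial whose roots correspond to the eigenvalues $\ee{2\pi\ii s}$ of $X$ in the class.

\begin{lemma}
\label{lem5}
Put $p=c\,\delta^d\Lambda$, where $d=m_0+m_1$ in type (A) and $d=m+1$ in type (B). For a suitable $c\neq0$, as $\delta\to0$ and $P\to\eps$, we have locally uniformly in $(P_a,\Lambda)$
\begin{align}
A&\to P_0P_1-\Lambda&&\text{in type (A)},\label{mA}\\
A&\to P_{-1}P_0P_1-\Lambda\bigl(P_{-1}+(-1)^{m-1}P_1\bigr)&&\text{in type (B)}.\label{mB}
\end{align}
In type (C), \eqref{mA} holds for both classes with $d=2$ and the same $c$.
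\end{lemma}

\noindent{\em Proof.} In the annulus $|p|<|z|<1$ write $\cL=\sum_az^aR_a(D)$. The coefficients of $\cL$ are elliptic. Hence, for $a>0$, $R_{-a}$ is $p^a$ times the corresponding Laurent coefficient in the annulus $1<|z|<1/|p|$. Expanding \eqref{L0} at $z=0$ and $z=\infty$ gives $R_0=P+O(p)$ and
\begin{align*}
R_1(s)&=\lambda P(s)-P(s+1-\lambda)+(1-\lambda)P(s+1)+O(p),\\
R_{-1}(s)&=p\,[\lambda P(s)-P(s-1+\lambda)+(1-\lambda)P(s-1)]+O(p^2).
\end{align*}
If $s$ and $s+1$ are roots of $P\in\Omega$, then $R_1(s)R_{-1}(s+1)/p$ tends to $P(s+1-\lambda)P(s+\lambda)\neq0$.

A Floquet solution is a null vector of the matrix of $\cL$ in the basis $z^{s+a}$, $a\in\Z$. On a small circle $|z|={\rm const}$, the off-diagonal part is small relative to the diagonal on the modes where $s_0+a$ is not a root. Eliminating these modes leaves a $2\times2$ or $3\times3$ matrix. Its diagonal entries are $P(s+a)+O(p)$. Its adjacent off-diagonal entries are $R_1(s+a)+O(p)$ and $R_{-1}(s+a+1)+O(p^2)$. The two corners of the $3\times3$ matrix are $O(1)$ and $O(p^2)$.

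The zeros of the determinant are the Floquet exponents of the class. This holds with multiplicities, by continuity from generic $P$. Keeping the terms of lowest order in $\delta$ gives the formulas. In types (B) and (C), the constants are related as stated because the limiting polynomial satisfies $P(-s)=(-1)^NP(s)$. \QED

\medskip

The factors of $P$ belonging to the other classes are determined by the implicit function theorem. So our curve converges to the algebraic curve given by \eqref{mA} with $A=u^{m_0}(u-1)^{m_1}$, or by \eqref{mB} with $A=u^m(u^2-1)$.

Take a path on this algebraic curve between two points with $\Lambda=0$, unramified over $\Lambda$ except possibly at its end. It gives a Floquet path for all small $\delta$. The endpoints are given exactly by the algebraic model, since for $p=0$ the roots are fixed modulo $\Z$. Let $\ve_j$ denote the standard basis vectors.

\begin{lemma}
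\label{lem6}
Let $x\in\cR$.
\begin{itemize}
\item[(a)] If $x_j>x_l$ and $x/(x_j-x_l)$ is of type (A), then $x+t(\ve_j-\ve_l)\in\cR$ for all small real $t$.
\item[(b)] If $x$ is of type (B) with $m\geq2$, then for all small $\delta$ the set $\cR$ contains the vector with entries $\pm1$, $\pm\delta$, $m-2$ zeros, and $1+\delta$ times the entries of $x$ outside the listed class.
\end{itemize}
\end{lemma}

\noindent{\em Proof.} (a) The polynomial $u^{m_0}(u-1)^{m_1}$ has one simple critical point in $(0,1)$, and its other critical values are zero. Move $\Lambda$ along the real axis to the corresponding branch point, around it, and back. This exchanges one root of $P_0=u^{m_0}$ with one root of $P_1=(u-1)^{m_1}$. The path leads from $(1+\delta)\eps$ to $(1+\delta)\eps-\delta(\ve_j-\ve_l)$.

(b) The curve \eqref{mB} has the rational component
\begin{equation}
\label{rat}
P_{\pm1}=u\mp t,\qquad\Lambda=\tfrac12t^{m-1}(1-t^2).
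\end{equation}
It joins the starting point $t=1$ to the point $t=0$, where $\Lambda=0$ and $P_0=u^{m-2}(u^2-1)$. In both cases Lemma~\ref{lem4} applies. \QED

\medskip

We call the pair $(j,l)$ {\em free} at $x$ if the hypothesis of (a) holds. As $\cR$ is closed, it contains every segment in the direction $\ve_j-\ve_l$ that meets $\cR$ and along which $(j,l)$ is free.

\subsection{Bethe equations}
\label{sec4.4}
So far we control only limiting directions. We now keep track of exact quantum numbers.

Fix $x$ with $x_1>\dots>x_N$. Consider the points $(\ii x/w,0)$ with $\re w>0$, and also those with $w\in\ii\R_{>0}$ for which $\ii x/w$ lies in $\Omega$ and has no integer differences. Near these points all classes have size one, and $\kappa=(\kappa_j)$ can replace $P$ as coordinates. Choose the $b_j$ continuously in $w$. The condition $Tv=\zeta v'$ is equivalent to $D_j=\zeta$ for all $j$, that is,
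\begin{equation}
\label{bethe}
L\kappa_j+b_j(\kappa,p)=2\pi\ii I_j-\log\zeta,\qquad I\in\Z^N.
\end{equation}
The {\em label} $I$ is defined modulo $(1,\dots,1)$. Let $\bar I$ be $I$ minus its mean.

Suppose $\bar I$ is large and its direction is close to that of $x$. By the contraction principle, \eqref{bethe} has a unique solution $\kappa=2\pi\ii\bar I/L+O(1/L)$. It is holomorphic in $L$ as long as $\re L$ is large and $2\pi\ii\bar I/L$ stays near a given compact set of the points above. We denote by $\cK(I)$ the component of $\cS$ containing it.

A sequence that reaches $x$ has the form $\cK_n=\cK(I_n)$, with the direction of $\bar I_n$ tending to that of $x$. Averaging \eqref{bethe} over $j$ shows that, if $\zeta$ is fixed, it determines $|I_n|$ modulo $N$ for large $n$.

\begin{lemma}
\label{lem7}
If $(j,l)$ is free at $x$, then $\cK(I)=\cK(I+\ve_j-\ve_l)$ for all large $\bar I$ in a conic neighborhood of $x$.
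\end{lemma}

\noindent{\em Proof.} Fix a small $\delta$ and the Floquet path in Lemma~\ref{lem6}(a), shortened slightly at both ends. Along it the eigenvalues of $X$ are distinct and $\Phi(\cdot,p)$ is locally biholomorphic. Continue $\kappa$ and $b$ along the path, and put $L=2\pi\ii h-\log p$ with $h$ a large integer. If $\bar I/h$ is close to $(1+\delta)\eps$, then \eqref{bethe} has a unique solution along the whole path.

At the end, the functions $\kappa$ of Lemma~\ref{lem2} exceed the continued ones by $\nu:=\ve_l-\ve_j$. The solution therefore arrives with the label $I+h\nu+\mu$, where $\mu\in\Z^N$ depends only on the path. The pairs $(I,h)$ and $(I-\nu,h+1)$ give the same final label. The two final points are joined by increasing $L$ by $2\pi\ii$, so they lie on the same component. \QED

\medskip

Now suppose that $x_{j^*}=-x_j$. Let $\sigma$ change the sign of the roots of $P$. The reflection $\xi\to L-\xi$ exchanges $v$ and $v'$, and gives $D_{j^*}\circ\sigma=1/D_j$. We can thus normalize the $b_j$ so that $b_j+b_{j^*}\circ\sigma$ is a constant independent of $j$. Put
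\[
a_{jl}(I):=I_j+I_{j^*}-I_l-I_{l^*},
\]
for $j<l\leq N/2$ if $N$ is even, and for $j<l=(N+1)/2$ if $N$ is odd. By uniqueness, the solution of \eqref{bethe} is $\sigma$-invariant if and only if all $a_{jl}(I)$ vanish.

The next lemma shows that any violation of this symmetry, however small, can be amplified.

\begin{lemma}
\label{lem8}
Suppose $x_{j^*}=-x_j$ and the positive entries of $x$ are linearly independent over $\mathbb Q(\lambda)$. Let $\lambda\neq2$. If $\cK_n=\cK(I_n)$ reaches $x$, and for each $n$ some $a_{jl}(I_n)$ is non-zero, then a subsequence reaches both $x'$ and $-x'$ for some vector $x'$ with distinct entries and $x'\neq-x'$ as multisets.
\end{lemma}

\noindent{\em Proof.} Pass to a subsequence for which the same pair $(j,l)$ maximizes $|a_{jl}(I_n)|$, and put $\eps:=x/(x_j-x_l)$. This vector is of type (C) if $N$ is even, and of type (B) with $m=1$ if $N$ is odd. We scale the deviations of all roots and Floquet exponents by $\delta$. Since $p=O(\delta^2)$, roots and exponents outside the listed classes agree in the limit. Let $U$ be the limiting map from the scaled roots and $\Lambda$ to the scaled exponents.

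We claim that the algebraic curve $U={\rm const}$ has a node at which its $\sigma$-invariant component meets a second component. More precisely, there are an odd function $y$ and an even function $w$, with respect to $\sigma$, such that
\begin{equation}
\label{node}
a_{jl}(U)=wy,
\end{equation}
and $w$, $y$ and $N-2$ further linear combinations of the entries of $U$, each even or odd, are local coordinates at the node.

For even $N$, let $t_1,t_2$ be the differences between the roots of $P_1$ and $P_0$ in the two classes. By \eqref{mA}, the differences of the exponents satisfy $d_i^2=t_i^2+4\Lambda$, and the curve is $d_1=d_2=1$. We take $y=t_1-t_2$ and $w=(t_1+t_2)/(d_1+d_2)$. The node is at $t_1=t_2=0$, $\Lambda=\frac14$. The second component is $t_2=-t_1$, and it meets $\Lambda=0$ at $t_1=\pm1$.

For odd $N$, let $t_a$ be the root of $P_a$, measured from the mean of the three roots. Then \eqref{mB} reads
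\[
A=u^3+(t_{-1}t_1-t_0^2-2\Lambda)u-t_0(t_{-1}t_1+\Lambda),
\]
and the curve is $A=u^3-u$. The function $a_{jl}(U)$ is $-3$ times the middle root of $A$. We take $y=t_0$, and $w$ is then a unit times $t_{-1}t_1+\Lambda$. The node is the point $\Lambda=t^2=\frac13$ of \eqref{rat}. The second component is the conic $t_0^2+3(t_1-t_{-1})^2=4$, with $\Lambda=-t_{-1}t_1$, and it meets $\Lambda=0$ at $t_0=\pm1$.

This proves the claim. In both cases the second component is irreducible, and its points with $\Lambda=0$ include a pair of distinct mirror images.

Fix a small $\delta$, and let $n\to\infty$. As in Lemma~\ref{lem7}, follow the $\sigma$-invariant component to a small polydisc around the node. There \eqref{bethe} has the form $\tilde U=\tilde u$, where $\tilde U$ commutes with $\sigma$ and is uniformly close to $U$. The odd components of the constant $\tilde u$ are a common multiple of the corresponding linear forms in $I_n$.

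Let $y'$ denote the remaining odd coordinates. The odd equations can be written as
\[
M\binom{y}{y'}=\binom{\alpha}{\alpha'},
\]
with a holomorphic matrix $M$ close to ${\rm diag}(w,1,\dots,1)$. By the choice of $(j,l)$ we have $\alpha\neq0$ and $|\alpha'|\leq C|\alpha|$, with $C$ depending only on $N$. Cramer's rule shows that $y\det M/\alpha$ is close to $1$. So $\det M$ has no zero on the solution set.

Eliminating $N-2$ equations leaves one equation in $(w,y)$, which is a small perturbation of $wy=0$. By the holomorphic Morse lemma, its solution set is either an annulus or a union of two discs. In the second case one disc is a graph over the $w$-axis, and $\det M$ has a zero on it by Rouch\'e's theorem. Hence the solution set is an annulus, which is irreducible.

Thus $\cK_n$ also contains points close to the second component. Following that component to $\Lambda=0$, as in Lemma~\ref{lem4}, gives $x'$ and $-x'$. \QED

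\subsection{Theorem~\ref{thm1}}
\label{sec4.5}
Fix a momentum, and consider either the symmetric or the non-symmetric levels with this momentum. We prove the following.

\medskip

\noindent$(*)$ {\em There is an irreducible curve $\cK^*$ such that, if a sequence of components of these levels reaches some $x\neq0$, then infinitely many of its members equal $\cK^*$.}

\medskip

This implies the theorem. Indeed, take any sequence of distinct levels of the kind considered. By Lemma~\ref{lemA}, for large $n$ there is a last real $L_n$ at which the largest root has modulus $\frac14$, and $L_n\to\infty$. By Lemma~\ref{lem3}(b), a subsequence reaches some $x\neq0$. So every infinite set of these levels has members on $\cK^*$, and only finitely many are not on it.

\medskip

{\em Step 1.} A pair formed by a largest and a smallest entry is always free, because $\lambda>1$. We move these two entries apart indefinitely and rescale. This shows that $(1,0,\dots,0,-1)\in\cR$.

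\medskip

{\em Step 2.} This vector is of type (B). Here $\lambda\neq2$ is needed to ensure that it lies in $\Omega$. We apply Lemma~\ref{lem6}(b) repeatedly until at most one zero is left. Each time we choose $\delta$ transcendental over the field generated by $\lambda$ and the earlier choices, so the result is again of type (B) as long as a zero remains. We arrive at a vector $x^s=-x^s$ in $\cR$, with distinct entries, whose positive entries are linearly independent over $\mathbb Q(\lambda)$. It does not depend on the sequence. Let $I_n$ be the labels at $x^s$.

\medskip

{\em Step 3: symmetric levels.} Here all $a_{jl}(I_n)$ vanish. Two labels with this property and the same sum modulo $N$ differ, modulo $(1,\dots,1)$, by an integer combination of the vectors $\ve_j-\ve_{j^*}$. All pairs $(j,j^*)$ with $j<j^*$ are free at $x^s$.

Two such labels that are large and lie in a narrow cone around $x^s$ can be joined by steps $\pm(\ve_j-\ve_{j^*})$ that stay close to the segment between them. By Lemma~\ref{lem7} they give the same component. This is $\cK^*$.

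\medskip

{\em Step 4: non-symmetric levels.} Here Lemma~\ref{lem8} applies, so after passing to a subsequence we have $\pm x'\in\cR$. For $x_1>\dots>x_N$ put
\[
y_l:=\frac{2x_l-x_1-x_N}{x_1-x_N},\qquad1<l<N.
\]
There is an $\eta>0$ with the following property: if all $|y_k|<\eta$ and $-y_l$ is not among the $y_k$, then $(1,l)$ is free. Indeed, the other positive differences, divided by $x_1-x_l$, are then close to $0$, $1$ or $2$ but not equal to these numbers. So they lie neither in $\Z$ nor in $\lambda+\Z_{\geq0}$.

Starting from $x'$, we make all $y_k$ much smaller than $\eta$ by moving the extreme entries apart. As $x'\neq-x'$, some $-y_l$ is not among the $y_k$. Adding $t(\ve_l-\ve_1)$ increases the numerator of $y_l$ by $3t$ and the other numerators by $t$. For a small generic $t$ this gives a vector $x''\in\cR$ for which the $|y_k|$ are distinct and non-zero. The mirror images of these moves give $-x''\in\cR$.

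For one of $\pm x''$, the $y_l$ of largest modulus is positive. Add $t(\ve_l-\ve_1)$ for this $l$, with increasing $t>0$. The pair $(1,l)$ stays free, and we continue until all $y_k$ are positive. Thus $\cR$ meets the open convex cone
\[
0<y_{N-1}<\dots<y_2<\eta .
\]
In this cone all pairs $(1,l)$ are free, so $\cR$ contains the whole cone.

Fix a vector $\hat x$ in it, independently of the sequence. The vectors $\ve_1-\ve_l$ generate the lattice of integer vectors with sum zero. As in Step~3, Lemma~\ref{lem7} shows that all large labels in a narrow cone around $\hat x$, with a given sum modulo $N$, give the same component. This is $\cK^*$. \QED

\subsection{Theorem~\ref{thm2}}
\label{sec4.6}
For any level $\vn$, the constant sequence $\cK_\vn$ reaches $0$, by Lemma~\ref{lemA}. In view of $(*)$ and Lemma~\ref{lem4}, it is enough to find, for large $\lambda$, a Floquet path from $0$ to some $\nu\neq0$. We obtain it from the Toda limit of $\cL$.

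\medskip

{\em An explicit form of $\cL$.} Let $\theta:=\sum_{a\in\Z}(-1)^ap^{a(a-1)/2}z^a$. We first show that the coefficients of $\theta^{\lambda-1}\cL\,\theta^{1-\lambda}$ have at most simple poles at $\xi=0$. This amounts to identities that are holomorphic in $(P,p)$ and rational in $\lambda$. So we may take $\lambda\geq3$ to be an integer.

Then all joint eigenfunctions are meromorphic on $\C^N$ \cite{CEO}. Hence $v$ is meromorphic at the points of $\cS$ given by a level. For large real $L$ it is also cyclic for $X$, so all solutions of $\cL$ are meromorphic. The conjugated operator therefore has holomorphic solutions with exponents $0,\dots,N-2$. It is thus the product of a first-order Fuchsian factor and a regular one, as required.

The identities now hold on the whole curve $\cK^*$ of Step~4. For fixed small $p$, the points of this curve with $L=2\pi\ii h-\log p$ have $\kappa=\bar I/h+O(1/h)$. They accumulate at every point of an open set of real $\kappa$. So the identities hold for all $(P,p)$.

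For every monic $\hat P$ of degree $N$ whose roots sum to zero, the operator
\begin{equation}
\label{theta}
\theta^{-\lambda}\Bigl[\sum_{a\in\Z}(-1)^ap^{a(a-1)/2}z^a\hat P\bigl(D+a(1-\lambda)\bigr)\Bigr]\theta^{\lambda-1}
\end{equation}
has the same simple pole property. It has the form $D^N+O(D^{N-2})$, and it is invariant under $z\to pz$, as one sees by shifting $a$. (It quantizes the form of the spectral curve in \cite{DP}.)

The leading coefficient of the difference between $\cL$ and \eqref{theta} is elliptic with at most one simple pole, hence constant. Adjusting the coefficients of $\hat P$ one by one, we get that $\cL$ equals \eqref{theta}. By homogeneity and \eqref{L0}, the map $P\mapsto\hat P$ is a triangular polynomial bijection, equal to the identity for $p=0$.

Put $z=(-\lambda)^{-N}Z$ and $p=(-1)^N\lambda^{-2N}\Lambda$. As $\lambda\to\infty$, the bracket in \eqref{theta} tends to $\hat P(D)-Z-\Lambda/Z$, uniformly on $|Z|=1$ for bounded $(\hat P,\Lambda)$. So $\Phi$ converges to the corresponding map for this operator.

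\medskip

{\em The limiting curve.} Let $k_j$ be the roots of $\hat P$. By Hill's formula \cite{PG}, all Floquet multipliers of the limiting operator equal $1$ if and only if
\begin{equation}
\label{hill}
\mathcal H(s)\prod_j\sin\pi(s-k_j)=\sin^N\pi s .
\end{equation}
Here $\mathcal H$ is the tridiagonal Hill determinant with unit diagonal. It satisfies
\[
|\mathcal H(s)-1|\leq\exp\Bigl(|\Lambda|\sum_{a\in\Z}|\hat P(s+a)\hat P(s+a+1)|^{-1}\Bigr)-1 .
\]
There is a unique branch of solutions through $\hat P=s^N$, $\Lambda=0$. By uniqueness its roots are invariant under a change of sign, and this persists under continuation.

Put $K:=\max_j|k_j|$. Since $N\geq3$, every point of $\C$ is at distance at least $K/2$ from two of the roots. The sum above is therefore $O(K^{-4})$ when $s$ stays away from the roots modulo $\Z$. By \eqref{hill} and compactness, there is a constant $C$ such that all roots are within $\frac14$ of integers whenever $K\geq C(1+|\Lambda|)^{1/4}$. Along a path with $|\Lambda|\leq\rho$, then, $K$ cannot cross any number in $\frac12+\Z$ larger than $C(1+\rho)^{1/4}$. In particular all paths in $\Lambda$ can be lifted.

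Suppose every continuation of the branch returned to $s^N$ at $\Lambda=0$. Then $\hat P$ would be entire in $\Lambda$. Its coefficient of $s^{N-2}$ would be $O(|\Lambda|^{1/2})$, hence constant. But eliminating the neighboring Fourier modes gives
\[
\hat P(s)\equiv\Lambda\bigl[(s+1)^{-N}+(s-1)^{-N}\bigr]+O(\Lambda^2)\pmod{s^N}.
\]
So this coefficient has the derivative $2(-1)^N\binom{2N-3}{N-2}\neq0$ at $\Lambda=0$, a contradiction.

Thus there is a path on the limiting curve from $0$ to an integer vector $\nu\neq0$, unramified except possibly at its end. It persists for all large $\lambda$, and then $\nu\in\Omega$. Cyclicity of $v$ and $v'$ holds at both ends, so it fails only at isolated points of the curve, which the path can avoid. This is the required Floquet path. \QED

\appendix

\section{Real nomes}

\begin{lemma}
\label{lemA}
The germs $\Pi_\vn$ exist and are holomorphic in $q^2$. They continue along $0\leq q<1$ with at most algebraic singularities, and $E_\vn$ is analytic there. The eigenfunctions have the form \eqref{psi}, with $f$ symmetric and holomorphic near the torus. The roots of $P$ tend to $0$ as $L\to+\infty$. For fixed real $L$, only finitely many levels have roots in a given bounded set.
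\end{lemma}

\noindent{\em Proof.} The first assertions follow from perturbation theory, as in \cite{KT}. We have
\[
V(r)=\frac1{4\sin^2(r/2)}-2\sum_{m\geq1}\frac{mq^{2m}}{1-q^{2m}}\cos mr .
\]
Fix the total degree and expand $f$ in normalized Jack polynomials. Multiplication by $\sum_j\ee{\pm\ii mx_j}$ has norm at most $N$ and changes $\vn$ by $m$ boxes. So the perturbation is bounded and holomorphic in $q^2$. This also holds, locally in $q$, in the norm with weights $\exp(\epsilon\sum_j|n_j|)$ for small $\epsilon>0$. Functions of finite weighted norm are holomorphic near the torus.

The unperturbed resolvent is compact in both norms, so the finite rank spectral projections agree. By the Rellich-Kato theorem \cite{Ka}, the eigenvalues and eigenprojections of $H$ are analytic for $-1<q^2<1$. On the range of each projection the $Q_m$ are commuting analytic matrices. Their joint spectrum is simple at $q=0$, by \eqref{k}. This gives the first three sentences. The last one follows because $H$ has discrete spectrum.

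It remains to let $L\to\infty$, that is, $\beta\to0$. Use the potential $\tilde V$ in \eqref{Vt}. It is non-negative and increasing in $\beta$. By the Hellmann-Feynman formula, each analytic eigenvalue branch decreases as $\beta\to0$. The normalized eigenfunctions are therefore bounded in the Sobolev space $H^1$, and a fixed part of their norm lies in a compact set away from the collisions.

Near that set, $\tilde V$ and all its derivatives tend to $0$. Interior elliptic estimates now show that the eigenvalues of all $Q_m$ stay bounded. Passing to the variables $\ii\xi_j$ multiplies the roots by $\beta/2\pi\ii$, so the roots of $P$ tend to $0$. \QED

\end{document}
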